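# Unknotting cotangent fibres of open surfaces with closed holomorphic spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Côté and Dimitroglou Rizell proved that a Lagrangian plane in the cotangent bundle of an open Riemann surface which agrees with a fibre at infinity is Hamiltonian isotopic to that fibre. We give a short proof. Its only non-elementary input is the classical ruling of $S\times\mathbb{CP}^1$ by $J$-holomorphic spheres, used once, for a single $J$.

## 1. Introduction

**Theorem.** *Let $\Sigma$ be a connected, non-compact, orientable surface without boundary, and let $F=T_x^*\Sigma$ be a cotangent fibre. Let $L\subset T^*\Sigma$ be a Lagrangian submanifold which is diffeomorphic to $\mathbb R^2$ and agrees with $F$ outside a compact set. Then a compactly supported Hamiltonian isotopy of $T^*\Sigma$ takes $L$ to $F$.*

### Previous results

The case $\Sigma=\mathbb R^2$ is due to Eliashberg and Polterovich [EP96], who used filling by holomorphic discs. That case was reproved by Dimitroglou Rizell [PS, Appendix], and recently by Adaloglou, Bargalló i Gómez and Hauber [ABH, Theorem 5.7], who use a symplectic cut and a rational blow-up.

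The general case is the main theorem of Côté and Dimitroglou Rizell [CDR]. They state it for surfaces of finite type, to which the statement above reduces at once. Theirs is the only proof of the general case that I know of. It embeds $L$ in a hypersurface built from moduli spaces of punctured holomorphic planes. This requires SFT compactness, Morse–Bott intersection theory and automatic transversality for punctured curves, several barriers, an asymptotic smoothing procedure, and a correction of the monodromy.

### What is new

The new contribution is the proof. It needs none of the tools just listed, and it does not assume the case $\Sigma=\mathbb R^2$. It has four steps.

1. Perturb the symplectic form so that $L$ becomes symplectic. By the identity (2) below, the perturbed form is a *product* form on $\Sigma\times\mathbb C$ outside a compact set, whatever the genus of $\Sigma$.
2. Compactify to $S\times\mathbb{CP}^1$. The ruling gives a compactly supported diffeomorphism taking $F$ to $L$.
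3. Correct this diffeomorphism to a symplectomorphism $\phi$ of the original form, by Moser's method along explicit piecewise linear paths.
4. Write the Hamiltonian isotopy as a commutator with $\phi$.

The main new points are the use of (2) and the cut-off in Step 3.

Several ideas are borrowed. Making a Lagrangian symplectic by perturbing the form goes back to Eliashberg [E] and Eliashberg–Polterovich [EP93]. Adding a large area form from the base is Thurston's trick [T], as used in inflation [La]. Finding a symplectomorphism before finding an isotopy is also the plan of [ABH]. Step 4 is the usual displacement trick, and replaces the sliding of $L$ to infinity in [EP96, CDR].

### Quoted results

Besides elementary differential topology and Moser's method, we use Weinstein's Lagrangian neighbourhood theorem [MS, Chapter 3], positivity of intersections for closed holomorphic curves in dimension four, and the following classical fact.

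**Ruling theorem** (Gromov [G], McDuff [M]; see [W] for a textbook account). *Let $S$ be a closed connected oriented surface of positive genus, $X=S\times\mathbb{CP}^1$, and $A=[\mathrm{pt}\times\mathbb{CP}^1]$. Let $J$ be an almost complex structure compatible with some symplectic form on $X$, such that at least one sphere $\mathrm{pt}\times\mathbb{CP}^1$ is $J$-holomorphic. Then the $J$-holomorphic spheres of class $A$ are embedded and are the fibres of a smooth fibre bundle $X\to B$. Locally over $B$, they have holomorphic parametrisations depending smoothly on the point of $B$.*

We recall why no genericity of $J$ is needed. Since $A$ generates $\pi_2(X)$, there is no bubbling and there are no multiple covers, so the moduli space is compact. The spheres are embedded by the adjunction formula, and pairwise disjoint because $A\cdot A=0$. Each is automatically regular, and its neighbours foliate a neighbourhood of it [HLS]. Their union is therefore non-empty, open and closed.

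## 2. Step 1: making $L$ symplectic

### Coordinates

We may replace $\Sigma$ by the interior of a large compact connected subsurface $\overline\Sigma$, since compactly supported Hamiltonians extend by zero. The surface $\overline\Sigma$ is orientable and has non-empty boundary. It is thus a disc with untwisted bands attached, so there is an immersion
$$q=q_1+iq_2:\overline\Sigma\to\mathbb C .$$
Write covectors as $p_1\,dq_1-p_2\,dq_2$ and put $p=p_1+ip_2$. This identifies $M=T^*\Sigma$ with $\Sigma\times\mathbb C$, whose points we write as $(z,p)$. Set
$$\lambda=p_1\,dq_1-p_2\,dq_2,\qquad \beta=\tfrac12(p_1\,dp_2-p_2\,dp_1),$$
$$\omega=d\lambda,\qquad \eta=d\beta=dp_1\wedge dp_2,\qquad \sigma=dq_1\wedge dq_2 .$$
Here $\omega$ is the canonical symplectic form. Orient $\Sigma$ by $\sigma$, the fibres by $\eta$, and $M$ by $\sigma\wedge\eta$. Direct computation gives
$$\omega^2=2\,\sigma\wedge\eta,\qquad \omega\wedge\sigma=\omega\wedge\eta=0, \tag{1}$$
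and
$$\omega+\eta=\sigma+dw_1\wedge dw_2,\qquad\text{where } w_1=p_1+q_2,\quad w_2=p_2+q_1. \tag{2}$$

### A neighbourhood of $L$

A large circle in $F$ also lies in $L$. Its exterior in $F$ is a non-compact side of it in $L\cong\mathbb R^2$, so the other side is a disc by the Schoenflies theorem. Every diffeomorphism of the circle extends over the disc. Hence there is a diffeomorphism $F\to L$ which is the identity outside a compact set.

By Weinstein's theorem it extends, for a small closed disc $D$ around $x$, to an embedding
$$\Phi:D\times\mathbb C\to M,\qquad \Phi^*\omega=\omega,\qquad \Phi(F)=L,$$
which is the inclusion outside a compact set. To get this last property in the usual proof, use the flat metric and a Lagrangian complement to $TL$ that is horizontal for large $|p|$. The tubular neighbourhood map is then already the inclusion for large $|p|$, and Moser's correction vanishes there.

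### The perturbation

The form $\Phi_*\beta-\beta$ has compact support on the closed set $\Phi(D\times\mathbb C)$. Extending it to $M$ with compact support and adding $\beta$, we obtain a 1-form $\beta'$ on $M$ such that
$$\Phi^*\beta'=\beta,\qquad \beta'=\beta\ \text{ outside a compact set}.$$
By (1), $\omega+s\eta$ is symplectic for every $s$. By compactness, there is therefore $\varepsilon>0$ such that $\omega+s\,d\beta'$ is symplectic for $0\le s\le\varepsilon^2$.

Now replace $(q,p,\beta')$ by $(q/\varepsilon,\ \varepsilon p,\ \varepsilon^2\beta')$. This leaves $\lambda$ unchanged and multiplies $\beta$ by $\varepsilon^2$. So everything above remains true in the new coordinates, and
$$\omega+s\,d\beta'\ \text{ is symplectic for all } s\in[0,1]. \tag{3}$$
Put $\Omega=\omega+d\beta'$. Then $\Phi^*\Omega=\omega+\eta$, and $\Omega=\omega+\eta$ outside a compact set.

## 3. Step 2: the ruling

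**Lemma 1.** *The embedding $\Phi$ extends to a compactly supported diffeomorphism $\Psi$ of $M$ such that $\Psi^*\Omega$ is positive on every cotangent fibre.*

*Proof.* In this proof we identify $M$ with $\Sigma\times\mathbb C$ by the coordinates $(z,w)$, where $w=w_1+iw_2$. The fibres and their orientations are unchanged. By (2), $\omega+\eta$ is a product form. It is compatible with the product complex structure $J_0$ for which $q$ and $w$ are holomorphic.

Choose an $\Omega$-compatible almost complex structure $J$ on $M$ which equals $\Phi_*J_0$ on $\Phi(D\times\mathbb C)$ and equals $J_0$ outside a compact set. Choose a compact set $C\subset\Sigma$ and $R_0>0$ such that $(\Omega,J)=(\omega+\eta,J_0)$ outside $C\times\{|w|\le R_0\}$.

*Compactification.* Embed $\overline\Sigma$ in a closed connected oriented surface $S$ of positive genus, and extend the area form $\sigma$ and the complex structure over $S$. Let $\nu$ be an area form on $\mathbb{CP}^1$ equal to $dw_1\wedge dw_2$ on $\{|w|\le R_0+1\}$.

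Give $X=S\times\mathbb{CP}^1$ the symplectic form equal to $\Omega$ on $C\times\{|w|\le R_0\}$ and to $\sigma+\nu$ elsewhere. Extend $J$ from $M$ to $X$ by the product complex structure. Then $J$ is compatible with this form, and the spheres $\{z\}\times\mathbb{CP}^1$ with $z\notin C$ are holomorphic. So the ruling theorem applies.

*Parametrising the spheres.* The curve $S_\infty=S\times\{\infty\}$ is holomorphic and $A\cdot[S_\infty]=1$. Each sphere of the ruling therefore meets $S_\infty$ exactly once, transversally. Let $u_z:\mathbb{CP}^1\to X$ be a holomorphic parametrisation of the sphere through $(z,\infty)$, with $u_z(\infty)=(z,\infty)$.

Near $S_\infty$ the structure $J$ is a product. So near $w=\infty$, the second component of $u_z$ is meromorphic with a simple pole. There is a unique affine reparametrisation after which this component is $w+O(1/w)$, and it depends smoothly on $z$. With this normalisation,
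$$U(z,w)=u_z(w)$$
is a diffeomorphism of $X$ fixing $S_\infty$ pointwise.

By uniqueness, $u_z(w)=(z,w)$ for $z\notin C$. Hence $U$ restricts to a diffeomorphism of $M$. The form $U^*\Omega$ is positive on the fibres, because their images are $J$-holomorphic.

For $z\in D$, the map $w\mapsto\Phi(z,w)$ is $J$-holomorphic and equals $(z,w)$ for large $|w|$. It closes up to a sphere meeting $S_\infty$ once, which must have class $A$. By uniqueness again, $U=\Phi$ on $D\times\mathbb C$.

*Cutting off.* For large $|w|$, write
$$U(z,w)=(z,w)+E(z,w),$$
where addition is taken in the flat local coordinates $(q,w)$. The $\mathbb C^2$-valued function $E$ is smooth, is holomorphic in $w$, and tends to $0$ as $w\to\infty$. It vanishes for $z\in D$ and for $z\notin C$. By Cauchy's formula on a fixed large circle, $E$ and its first derivatives tend to $0$ uniformly in $z$ as $w\to\infty$.

Fix a smooth function $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $R$ define
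$$\Psi=U\ \text{ on }\{|w|\le R\},\qquad \Psi=\mathrm{id}+\zeta(|w|-R)\,E\ \text{ on }\{|w|\ge R\}.$$
As $R\to\infty$, the restriction of $\Psi$ to $\{|w|\ge R\}$ becomes uniformly $C^1$-close to the identity. Moreover, $\Omega$ has constant coefficients for $|w|>R_0$. So for large $R$, the map $\Psi$ is a local diffeomorphism and $\Psi^*\Omega$ is positive on all fibres.

Since $\Psi$ is the identity outside a compact set, it is a one-sheeted covering, that is, a diffeomorphism. It still equals $\Phi$ on $D\times\mathbb C$. ∎

## 4. Step 3: Moser's method

Let $\Sigma'=\Sigma\setminus\{x\}$ and $M'=T^*\Sigma'=M\setminus F$. We return to the coordinates $(z,p)$.

**Lemma 2.** *Let $\lambda_1,\beta_1$ be 1-forms on $M'$ which equal $\lambda,\beta$ outside a compact set $K\subset M'$. Suppose that $d\lambda_1+s\,d\beta_1$ is symplectic for all $s\in[0,1]$, and positive on the fibres for $s=1$. Then $\psi^*d\lambda_1=\omega$ for some compactly supported diffeomorphism $\psi$ of $M'$.*

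*Proof.* The pair $(\lambda_0,\beta_0)=(\lambda,\beta)$ satisfies the same hypotheses. We will join $\lambda_0$ and $\lambda_1$ to a common endpoint by two paths that coincide outside $K$, and compare their Moser flows.

*The paths.* Choose a compactly supported smooth function $\chi:\Sigma'\to[0,1]$ equal to $1$ near the projection of $K$. In polar coordinates $(r,\theta)$ on the $p$-plane, $\beta=\frac12r^2d\theta$. Fix $r_0$ with $K\subset\{r<r_0\}$. Let $\gamma=g(r)\,d\theta$, where $g$ is smooth and

- $g(r)=r^2/2$ for $r\le r_0$;
- $g'(r)>0$ for $r>0$;
- $g$ and $g'$ are bounded.

Then $d\gamma=k\eta$ with $k$ positive and bounded, and $|\gamma|=g(r)/r\to0$ as $r\to\infty$. For $j=0,1$ put
$$\hat\beta_j=\chi\gamma+\beta_j-\beta .$$
This form equals $\beta_j$ near $K$ and equals $\chi\gamma$ outside $K$.

Since $H^2(\Sigma';\mathbb R)=0$, there are 1-forms $\tau,\tau'$ on $\Sigma'$ with $d\tau=\sigma$ and $d\tau'=(1-\chi)\sigma$. For a constant $c>0$, let $\alpha^j_s$, $s\in[0,2]$, be the piecewise linear path whose values at $s=0,1,2$ are
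$$\lambda_j,\qquad \lambda_j+\hat\beta_j+c\,\tau',\qquad \lambda+\chi\gamma+c\,\tau .$$
The two paths coincide outside $K$, and $\alpha^0_2=\alpha^1_2$. We claim that all the forms $d\alpha^j_s$ are symplectic if $c$ is large.

*Non-degeneracy on $K$.* For $s\le1$ we have $d\alpha_s^j=d\lambda_j+s\,d\beta_j$, which is symplectic by hypothesis. For $s=1+t$ with $t\in[0,1]$,
$$d\alpha^j_s=\Theta_t+tc\,\sigma,\qquad\text{where } \Theta_t=(1-t)(d\lambda_j+d\beta_j)+t(\omega+\eta).$$
Therefore
$$(d\alpha_s^j)^2=\Theta_t^2+2tc\ \sigma\wedge\Theta_t .$$
Each $\Theta_t$ is positive on the fibres, so $\sigma\wedge\Theta_t>0$. Also $\Theta_0^2>0$, because $\Theta_0$ is symplectic on the connected manifold $M'$ and equals $\omega+\eta$ outside $K$. By compactness, there is $t_0>0$, independent of $c$, with $\Theta_t^2>0$ on $K$ for $t\le t_0$. For $t\ge t_0$, the second term dominates on $K$ once $c$ is large.

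*Non-degeneracy outside $K$.* Here
$$d\alpha^j_s=\omega+a\,d(\chi\gamma)+b\,\sigma,$$
where $a=\min(s,1)$ and $b$ is a function on $\Sigma'$ with $ac(1-\chi)\le b\le c$. Define a function $f$ on $M'$ by $\omega\wedge d\chi\wedge\gamma=f\,\sigma\wedge\eta$. Then $|f|\le|d\chi|\,|\gamma|$. Using (1),
$$\frac{(d\alpha_s^j)^2}{2\,\sigma\wedge\eta}=1+af+ab\chi k\ \ge\ 1+af+c\,a^2\chi(1-\chi)k . \tag{4}$$
Consider the set
$$Z=\{(a,m)\in[0,1]\times M' : a f(m)\le-\tfrac12\}.$$
It does not depend on $c$. It is compact, since $\chi$ has compact support and $|\gamma|\to0$ as $r\to\infty$.

On $Z$ we have $a>0$ and $d\chi\ne0$, and the latter forces $0<\chi<1$. Thus $a^2\chi(1-\chi)k$ has a positive lower bound on $Z$, and (4) is at least $\frac12$ there for large $c$. Off $Z$, it is at least $\frac12$ for every $c$. This proves the claim, and we fix such a $c$.

*Completeness.* On each of the two time intervals, define the Moser vector field $V^j_s$ by
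$$\iota_{V_s^j}\,d\alpha^j_s=-\partial_s\alpha^j_s .$$
Over $\Sigma'\setminus\operatorname{supp}\chi$, the fibres are Lagrangian for $d\alpha_s^j$ and $\partial_s\alpha^j_s$ vanishes on them. So $V^j_s$ is tangent to the fibres there. Every trajectory therefore stays either in one fibre or over $\operatorname{supp}\chi$.

Over any compact subset of $\Sigma'$, the coefficients of $d\alpha^j_s$ and $\partial_s\alpha^j_s$ in the coordinates $(q,p)$ are bounded. Since (4) is at least $\frac12$ outside $K$, the field $V^j_s$ is bounded over that subset too. Hence its flow $\psi^j_s$ is a diffeomorphism of $M'$ for all $s\in[0,2]$, and
$$(\psi_s^j)^*d\alpha^j_s=d\lambda_j .$$

*Comparison.* Put $\psi=(\psi^1_2)^{-1}\circ\psi^0_2$. Since $\alpha^0_2=\alpha^1_2$, we have $\psi^*d\lambda_1=d\lambda_0=\omega$.

Outside $K$ the fields $V^0_s$ and $V^1_s$ agree. So $\psi$ fixes every point whose $V^0$-trajectory avoids $K$. The remaining points form the compact set $\bigcup_{s\in[0,2]}(\psi_s^0)^{-1}(K)$. ∎

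## 5. Step 4: proof of the theorem

Take $\Psi$ from Lemma 1. The forms $\Psi^*\omega$ and $\beta_1=\Psi^*\beta'$ equal $\omega$ and $\beta$ outside a compact subset of $M$. They also equal $\omega$ and $\beta$ on $D\times\mathbb C$, where $\Psi=\Phi$. So their restrictions to $M'$ equal $\omega$ and $\beta$ outside a compact subset of $M'$.

By Poincaré duality, $H^2_c(M';\mathbb R)\cong H_2(\Sigma';\mathbb R)=0$. Hence $\Psi^*\omega=d\lambda_1$ on $M'$ for some $\lambda_1$ with $\lambda_1-\lambda$ compactly supported. We have
$$d\lambda_1+s\,d\beta_1=\Psi^*(\omega+s\,d\beta'),$$
so the hypotheses of Lemma 2 hold by (3) and Lemma 1.

Extend the resulting diffeomorphism $\psi$ by the identity over $F$. Then $\phi=\Psi\circ\psi$ is a compactly supported diffeomorphism of $M$ with
$$\phi^*\omega=\omega,\qquad \phi(F)=L .$$

Since $\Sigma$ is non-compact, some fibre $F_y=T^*_y\Sigma$ is disjoint from $\operatorname{supp}\phi$. Choose an isotopy of $\Sigma$ moving $x$ to $y$, and let $h_t$, $t\in[0,1]$, be its cotangent lift. This lift is generated by a Hamiltonian $H_t$, and $h_1(F)=F_y$. The commutator
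$$\rho_t=h_t^{-1}\circ\phi\circ h_t\circ\phi^{-1}$$
starts at the identity and is generated by the Hamiltonian
$$(H_t\circ\phi^{-1}-H_t)\circ h_t .$$
This Hamiltonian vanishes outside the compact set $\bigcup_{t\in[0,1]}h_t^{-1}(\operatorname{supp}\phi)$. Finally,
$$\rho_1(L)=h_1^{-1}\phi\,h_1(F)=h_1^{-1}\phi(F_y)=h_1^{-1}(F_y)=F .$$
So $\rho_t$ is a compactly supported Hamiltonian isotopy taking $L$ to $F$. ∎
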